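\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\bphi}{{\boldsymbol \phi}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
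\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}

\begin{document}

\title{Super-Resolution of Mutually Interfering Signals\\ with Linear Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the separation and localization of $K$ point sources that are observed together through a fixed number of channels, each with its own random-phase point spread function of cut-off frequency $2M$. For sources with random signs and separation $1/M$ within each channel, Li and Chi proved that convex demixing is exact when $M$ is of order $K\log K\log M$. We remove all logarithmic factors under the same assumptions. Once $M\ge CK$, recovery is exact with probability at least $1-M^{-cM/K}$, and a matching lower bound shows that the exponent is optimal up to a constant. The linear system behind the usual dual certificate can be ill-conditioned at this bandwidth. Our proof controls the number of its small eigenvalues, using a dimension-free bound on the expected inverse of a random matrix with independent, non-identically distributed rows.
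\end{abstract}

\section{Introduction}
A sensor often records several populations of point sources at once, each blurred in its own way. With $I$ populations, or channels, the recording is
\begin{equation}\label{model}
y(t)=\sum_{i=1}^I\sum_{k=1}^{K_i}a_{ik}\,g_i(t-\tau_{ik}),
\end{equation}
where $g_i$ is the known low-pass point spread function of channel $i$. The locations $\tau_{ik}\in[0,1)$ and the nonzero amplitudes $a_{ik}\in\CC$ are unknown. One has to locate every source and decide which channel it belongs to.

The channels are depth layers in three-dimensional single-molecule imaging, neurons in spike sorting, and users in multi-path channel identification \cite{LC15}. In the last example the point spread functions can be designed, and bandwidth is the scarce resource. This paper determines how much of it convex programming needs.

\subsection{Related Work and Contributions}
For one channel with cut-off frequency $2M$, Cand\`es and Fernandez-Granda \cite{CFG14,CFG13} proved that total variation minimization recovers sources separated by $1/M$. Tang et al.\ \cite{TBSR} treated randomly subsampled frequencies, and Romberg and Neelamani \cite{RN} treated several channels with sources on a grid. Both results carry logarithmic factors.

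The closest work is that of Li and Chi \cite{LC15}, who introduced convex demixing for \eqref{model} with $I=2$. For random-phase point spread functions, random signs and separation $1/M$, they proved exact recovery with probability $1-\eta$ when
\begin{equation}\label{old}
M\ge C\max\left\{\log^2\frac{MK}{\eta},\ K\log\frac K\eta\,\log\frac{MK}\eta\right\},
\end{equation}
where $K=\sum_iK_i$. The journal version \cite{LC19} retains \eqref{old}. It adds stability to noise and a guarantee for arbitrary signs whose leading term is $K^2\log(K/\eta)$. We know of no published improvement of \eqref{old} for this model; see \cite{CF20} for a survey.

We replace \eqref{old} by
\begin{equation}\label{new}
M\ge CK\max\left\{1,\ \frac{\log(1/\eta)}{\log M}\right\},
\end{equation}
for any fixed number of channels, and we show that \eqref{new} is optimal in both $K$ and $\eta$. In particular, the number of sources may be a constant fraction of the number of measurements.

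The analysis in \cite{LC15} treats interference as a small perturbation of a well-conditioned interpolation system. This cannot work when $M/K$ is bounded, because the smallest eigenvalue of that system may tend to zero (Remark~\ref{rem:ill}). We prove that small eigenvalues are few, and then that null vectors which are nearly explained by the true sources occupy few frequencies. Random signs have a spread-out spectrum, so they correlate weakly with all such vectors.

The main new tool is the inverse moment bound in Proposition~\ref{prop:inverse}. For identically distributed rows with a small-ball property, bounds of this type are due to Mourtada \cite{Mou}. Here each row lies in its own fixed subspace of dimension at most $I$, which requires a different argument. We also use Maurey's empirical method \cite{Pis,RV}, the small-ball method \cite{KM}, and the solution of the Kadison--Singer problem \cite{MSS,KLS}, applied by repeated halving as in \cite{NOU}. The product of independent contractions in Proposition~\ref{prop:count} is modeled on the golfing scheme of Gross \cite{Gro}.

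\subsection{Organization}
Section~\ref{sec:main} describes the algorithm and states the results. Section~\ref{sec:proof} proves the performance guarantee, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conc} concludes. We write $j=\sqrt{-1}$, $(\cdot)^*$ for the Hermitian transpose, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Positive constants $c,C$ depend only on $I$ and may change from line to line. Numbered constants are fixed.

\section{Convex Demixing with Linear Bandwidth}\label{sec:main}
Let $\Omega=\{-2M,\dots,2M\}$, $N=4M+1$ and $\bc(\tau)=(e^{-j2\pi n\tau})_{n\in\Omega}$. In the frequency domain, \eqref{model} reads
\[
\by=\sum_{i=1}^I\bg_i\odot\bx_i^\star,\qquad \bx_i^\star=\sum_{k=1}^{K_i}a_{ik}\bc(\tau_{ik}),
\]
where $\bg_i=(g_{i,n})_{n\in\Omega}$ and $\odot$ is the entrywise product. The atomic norm $\|\bx\|_\cA$ is the least value of $\sum_l|a_l|$ over finite representations $\bx=\sum_la_l\bc(\tau_l)$. Convex demixing \cite{LC15} solves
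\begin{equation}\label{program}
\min_{\bx_1,\dots,\bx_I}\ \sum_{i=1}^I\|\bx_i\|_\cA\quad\mbox{s.t.}\quad\by=\sum_{i=1}^I\bg_i\odot\bx_i .
\end{equation}
Throughout, the $g_{i,n}$ are independent and uniform on the complex unit circle. For $I=2$, dividing the constraint by $\bg_1$ gives exactly the model and program of \cite{LC15}.

The nonempty sets $\Upsilon_i=\{\tau_{i1},\dots,\tau_{iK_i}\}$ are deterministic. Let $\Delta$ be the smallest wrap-around distance between two sources of the same channel. Sources of different channels may coincide.

\begin{theorem}\label{thm:main}
Suppose that $\Delta\ge1/M$, and that the complex signs of the $a_{ik}$ are independent, have mean zero, and are independent of the $g_{i,n}$. There are constants $c,C>0$, depending only on $I$, such that if $M\ge CK$, then $(\bx_1^\star,\dots,\bx_I^\star)$ is the unique solution of \eqref{program} with probability at least
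\[
1-M^{-cM/K}.
\]
In particular, \eqref{new} suffices for exact recovery with probability at least $1-\eta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $M\ge64$, $1\le k\le M$ and $\Delta\ge1/M$. Suppose that $\Upsilon_1$ and $\Upsilon_2$ both contain $\{0,1/k,\dots,(k-1)/k\}$. For every fixed choice of nonzero amplitudes, $(\bx_1^\star,\dots,\bx_I^\star)$ fails to solve \eqref{program} with probability at least $(16M)^{-5M/k}$.
\end{theorem}

\begin{remark}
Take $k$ comparable to $K$. The two theorems show that, for $M\ge CK$, the largest failure probability over separated locations is $M^{-\Theta(M/K)}$. Separation itself forces $M\ge K/I$. Hence \eqref{new} is necessary, up to its constant, for a guarantee that covers all separated locations.
\end{remark}

\begin{remark}\label{rem:signs}
The symmetric signs assumed in \cite{LC15} have mean zero. We use randomness of the signs only to verify the flatness condition \eqref{flat}, and only when $K\ge M^{299/300}$. In that range, with the stated probability, one draw of the point spread functions recovers all amplitudes whose signs satisfy \eqref{flat}.
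\end{remark}

\section{Proof of Main Result}\label{sec:proof}
We first reduce exact recovery to a bound on a set of null vectors. We then prove the inverse moment bound, use it to count small eigenvalues, and bound the null vectors by a covering argument. Put $L=M/K$. We may assume that $L$, and hence $M$, exceeds any given constant.

\subsection{Optimality Conditions}
The squared Fej\'er kernel of \cite{CFG14} is
\[
F(\tau)=\left[\frac{\sin((M+1)\pi\tau)}{(M+1)\sin\pi\tau}\right]^4=\frac1N\sum_{n\in\Omega}s_ne^{j2\pi n\tau},\qquad 0<s_n\le4 .
\]
The number $\kappa=|F''(0)|^{1/2}$ is comparable to $M$. We work with arrays $\bz\in\CC^{\Omega\times I}$, with one row $\bz_n\in\CC^I$ per frequency, and set
\[
\langle\bz,\bz'\rangle=\frac1N\sum_n(\bz_n')^*\bz_n,\qquad
\|\bz\|_p=\Big(\frac1N\sum_n|\bz_n|^p\Big)^{1/p},\qquad
(G\bz)_n=\sum_ig_{i,n}z_{n,i}.
\]
Note that these norms are averages. Let $\bphi_i(\tau)$ be the array whose $i$th column is $(\sqrt{s_n}e^{-j2\pi n\tau})_n$ and whose other columns vanish. Let $\cB$ be the convex hull of all $\zeta\bphi_i(\tau)$ with $|\zeta|=1$, so that $\|\bz\|_\infty\le2$ on $\cB$. Let $\cW$ be the span of the $2K$ \emph{generators} $\bphi_i(\tau_{ik})$ and $\bphi_i'(\tau_{ik})/\kappa$. It is the orthogonal sum of subspaces $\cW_i$, one per channel. Let $\Pi$ be the orthogonal projection onto $\cW$, let $\Pi^\perp=\Id-\Pi$, and put
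\[
d_i(\tau)=\min\{1,\ M^2\dist(\tau,\Upsilon_i)^2\}.
\]

We quote two single-channel facts, valid for $M\ge64$ and $\Delta\ge1/M$. The first is from the proof of \cite[Lemma 2.2]{CFG14}. The second is from \cite[Section 2]{CFG14}, in the form recorded in \cite[Lemma 2.4]{CFG13}.
\begin{itemize}
\item[(F1)] If $D$ is the Gram matrix of the generators, every row of $D-\Id$ has absolute sum at most $1/2$.
\item[(F2)] Let $P_i$ be the linear combination of the functions $F(\cdot-\tau_{ik})$ and $F'(\cdot-\tau_{ik})$, $k\le K_i$, with $P_i(\tau_{ik})=\sign(a_{ik})$ and $P_i'(\tau_{ik})=0$. For every sign pattern, $|P_i(\tau)|\le1-c\,d_i(\tau)$ for all $\tau$.
\end{itemize}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(i)] $\Pi\cB\subset C\cB$, and hence $\Pi^\perp(\cW+\cB)\subset C\cB$.
\item[(ii)] Every $\bw\in\cW$ lies in $C\sqrt K\|\bw\|_2\,\cB$.
\item[(iii)] $\bphi_i(\tau)\in\cW+Cd_i(\tau)\cB$.
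\item[(iv)] For $q\ge2$ and integers $k\ge1$, the set $\cB$ is covered by at most $(C(1+N/k))^k$ balls of $\|\cdot\|_q$-radius $C\sqrt{q/k}$.
\end{itemize}
\end{lemma}
\begin{proof}
The support function of $\cB$ at $\bz$ is $\max_{i,\tau}|\langle\bz,\bphi_i(\tau)\rangle|$, and each $\langle\bz,\bphi_i(\cdot)\rangle$ is a trigonometric polynomial of degree at most $2M$. Bernstein's inequality therefore gives $\bphi_i^{(l)}(\tau)\in(4\pi M)^l\cB$. Thus the generators lie in $C\cB$, and Taylor's formula at the nearest source gives (iii).

By (F1), $D^{-1}$ has norm at most $2$ on $\ell_1$ and on $\ell_2$. We have $|F(t)|+|F'(t)|/\kappa\le C(1+M|t|)^{-3}$ for $|t|\le1/2$. By separation, the inner products of $\bphi_i(\tau)$ with the generators have absolute sum at most $C$. So do the coefficients of $\Pi\bphi_i(\tau)$, which proves (i). The $2K$ coefficients of $\bw\in\cW$ have Euclidean norm at most $\sqrt2\|\bw\|_2$, which proves (ii).

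Bernstein's inequality also shows that $\cB$ lies in the convex hull of the $64IM$ arrays $4\zeta\bphi_i(l/(16M))$, where $\zeta\in\{\pm1,\pm j\}$ and $0\le l<16M$. Write a point of $\cB$ as the mean of a random such array, and average $k$ independent copies. By Hoeffding's inequality in each entry, the expected $q$th power of the $\|\cdot\|_q$-error is at most $(C\sqrt{q/k})^q$. There are at most $\binom{64IM+k-1}{k}$ possible averages, which proves (iv).
\end{proof}

Let $\bu\in\cW$ be determined by $\langle\bu,\bphi_i(\tau_{ik})\rangle=\sign(a_{ik})$ and $\langle\bu,\bphi_i'(\tau_{ik})\rangle=0$. Then $\langle\bu,\bphi_i(\tau)\rangle=P_i(\tau)$, and $\|\bu\|_2^2\le2K$ by (F1). Define the convex set
\[
\cK=\{\bz\in\cW+\cB:\ G\bz=0\}.
\]

\begin{prop}\label{prop:opt}
There is $c_0>0$ with the following property. If $\cK$ is bounded and $|\langle\bu,\bz\rangle|\le c_0$ for all $\bz\in\cK$, then $(\bx_i^\star)_i$ is the unique solution of \eqref{program}.
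\end{prop}
\begin{proof}
Take a solution, with representations $\hat\bx_i=\sum_l\hat a_{il}\bc(\hat\tau_{il})$ that attain the atomic norms. Then $\sum|\hat a_{il}|\le\sum|a_{ik}|$. Put
\[
\bz=\sum_{i,l}\hat a_{il}\bphi_i(\hat\tau_{il})-\sum_{i,k}a_{ik}\bphi_i(\tau_{ik}),\qquad
\mu=\sum_{i,l}|\hat a_{il}|\,d_i(\hat\tau_{il}).
\]
Feasibility gives $G\bz=0$, Lemma~\ref{lem:basic}(iii) gives $\bz\in\cW+C\mu\cB$, and (F2) gives $\mathrm{Re}\langle\bu,\bz\rangle\le-c\mu$. If $\mu>0$, then $\bz/(C\mu)\in\cK$, so $c\le Cc_0$. This is false for small $c_0$. Hence $\mu=0$, and every multiple of $\bz$ lies in $\cK$. Boundedness gives $\bz=0$. Since all $s_n$ are positive, $\hat\bx_i=\bx_i^\star$ for each $i$.
\end{proof}

\subsection{An Inverse Moment Bound}
Call $\bxi\in\CC^I$ a \emph{phase vector} if its entries are independent and uniform on the unit circle. For fixed $\bv\in\CC^I$ and $\theta>0$,
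\begin{equation}\label{smallball}
\PP\big(|\bxi^*\bv|<\theta|\bv|\big)\le C\theta .
\end{equation}
To see this, condition on all phases except the one that multiplies the largest entry of $\bv$.

\begin{prop}\label{prop:inverse}
There is $\epsilon_0>0$, depending only on $I$, with the following property. Let $A_n\in\CC^{d\times I}$ be finitely many fixed matrices, and suppose that $\Sigma_n=A_nA_n^*$ satisfy $\sum_n\Sigma_n=\Id$ and $\trace\Sigma_n\le\epsilon_0$. If $\bb_n=A_n\bxi_n$ for independent phase vectors $\bxi_n$, then $\sum_n\bb_n\bb_n^*$ is almost surely invertible and
\[
\EE\Big(\sum_n\bb_n\bb_n^*\Big)^{-1}\preceq C\,\Id .
\]
\end{prop}
\begin{proof}
We attach random weights to the vectors, so that no single vector has a large effect on the inverse. As in the exponential mechanism of \cite{MT}, the weights are sampled from a Gibbs distribution, which limits what they reveal about any one $\bxi_n$.

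\emph{Step 1: the weights.} Fix $\delta>0$. Given all the $\bxi_n$, draw weights $\beta_n\in(0,1]$ with joint density
\[
\frac1Z\,\det\Big(\delta\,\Id+\sum_n\beta_n\bb_n\bb_n^*\Big)^{-2}\prod_n\beta_n^{-3/4}.
\]
The normalizing constant $Z$ depends on the $\bxi_n$, whose marginal law is unchanged. Let $R=(\delta\,\Id+\sum_m\beta_m\bb_m\bb_m^*)^{-1}$, and let $R_n$ be the same inverse with the term $m=n$ omitted. Let $\cF_n$ be the $\sigma$-field generated by $(\bxi_m,\beta_m)_{m\ne n}$, and write $\EE_n=\EE[\,\cdot\mid\cF_n]$. Put
\[
q_n=\bb_n^*R_nb_n\quad\mbox{with } b_n=\bb_n,\qquad \bar q_n=\trace(R_n\Sigma_n).
\]
Then $\bar q_n$ is $\cF_n$-measurable and $q_n\le I\bar q_n$.

By the rank-one determinant formula, the density of $\beta_n$ given $\cF_n$ and $\bxi_n$ is $(1+\beta q_n)^{-2}\beta^{-3/4}/h(q_n)$, where
\[
h(q)=\int_0^1(1+\beta q)^{-2}\beta^{-3/4}\,d\beta .
\]
Splitting the integrals at $\beta=1/(1+q)$ shows that $h(q)$ is comparable to $(1+q)^{-1/4}$, and that
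\begin{equation}\label{weights}
\EE[\beta_nq_n\mid\cF_n,\bxi_n]\le C,\qquad
\EE\Big[\frac{\beta_n}{(1+\beta_nq_n)^2}\,\Big|\,\cF_n,\bxi_n\Big]\ge\frac{c}{1+\bar q_n}.
\end{equation}

\emph{Step 2: the phases remain random.} We claim that every $\cF_n$-measurable vector $\bv$ satisfies
\begin{equation}\label{fresh}
\EE_n|\bb_n^*\bv|^2\ge c\,\bv^*\Sigma_n\bv .
\end{equation}
Let $\mathrm{Av}$ denote the average over $\bxi_n$ under its original law, with the other variables held fixed. If $\be$ is a unit top eigenvector of $A_n^*R_nA_n$, then $q_n\ge(\bar q_n/I)|\bxi_n^*\be|^2$. By \eqref{smallball}, $\mathrm{Av}|\bxi_n^*\be|^{-1/2}\le C$, so $\mathrm{Av}\,h(q_n)\le C(1+\bar q_n)^{-1/4}$. Since $q_n\le I\bar q_n$, it follows that
\[
h(q_n)\ge c\,\mathrm{Av}\,h(q_n)\quad\mbox{for every value of }\bxi_n .
\]
Now $Z=\int h(q_n)\det(R_n)^2\prod_{m\ne n}\beta_m^{-3/4}d\beta_m$, and only $h(q_n)$ depends on $\bxi_n$. Hence also $Z\ge c\,\mathrm{Av}Z$ for every value of $\bxi_n$. The conditional density of $\bxi_n$ given $\cF_n$, relative to its original law, is therefore
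\[
\frac{h(q_n)/Z}{\mathrm{Av}(h(q_n)/Z)}\ \ge\ c\,\frac{\mathrm{Av}Z}{Z}.
\]
This is bounded below on the set $\{Z\le2\,\mathrm{Av}Z\}$, which has original probability at least $1/2$. By \eqref{smallball}, the set $\{|\bb_n^*\bv|^2\ge c\,\bv^*\Sigma_n\bv\}$ has original probability at least $3/4$ for small $c$. Integrating over the intersection proves \eqref{fresh}.

\emph{Step 3: a self-bounding inequality.} Fix a deterministic unit vector $\be\in\CC^d$, and put
\[
f=\be^*R\be,\qquad\bv=R\be,\qquad\bv_n=R_n\be,\qquad Y_n=\beta_n|\bb_n^*\bv|^2,\qquad p_n=\be^*\Sigma_n\be .
\]
Then $\sum_nY_n\le f$ and $\sum_np_n=1$. The Sherman--Morrison formula gives
\[
\bb_n^*\bv=\frac{\bb_n^*\bv_n}{1+\beta_nq_n},\qquad\bv=\bv_n-\beta_n(\bb_n^*\bv)R_n\bb_n .
\]
The first identity, with \eqref{weights} and \eqref{fresh}, yields $|\Sigma_n^{1/2}\bv_n|^2\le C(1+\bar q_n)\EE_nY_n$. Since $|\Sigma_n^{1/2}R_n\bb_n|^2\le\bar q_nq_n$, the second yields $|\Sigma_n^{1/2}(\bv-\bv_n)|\le(\bar q_n\cdot\beta_nq_n\cdot Y_n)^{1/2}$. By Cauchy--Schwarz and \eqref{weights},
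\[
\EE_n|\Sigma_n^{1/2}\bv|\le C\big((1+\bar q_n)\,\EE_nY_n\big)^{1/2}.
\]
We have $f=\sum_n\be^*\Sigma_n\bv\le\sum_n\sqrt{p_n}\,|\Sigma_n^{1/2}\bv|$. Another application of Cauchy--Schwarz gives
\[
\EE f\le C\Big(\sum_np_n(1+\EE\bar q_n)\Big)^{1/2}(\EE f)^{1/2}.
\]
As $\be$ was arbitrary, $\|\EE R\|\le C(1+\max_n\EE\bar q_n)$.

On the other hand, $R\succeq R_n/(1+\beta_nq_n)$. By \eqref{weights} and Jensen's inequality, $\EE_nR\succeq cR_n$, and so $\EE\bar q_n\le C\epsilon_0\|\EE R\|$. Thus
\[
\|\EE R\|\le C+C\epsilon_0\|\EE R\| .
\]
The left side is at most $1/\delta$, hence finite. For small $\epsilon_0$ we obtain $\|\EE R\|\le C$, independently of $\delta$. Finally, $\beta_n\le1$ implies $(\delta\,\Id+\sum_n\bb_n\bb_n^*)^{-1}\preceq R$. Letting $\delta\downarrow0$ completes the proof by monotone convergence.
\end{proof}

\subsection{Counting Small Eigenvalues}
For $B\subset\Omega$, let $H_B$ be the positive semidefinite operator on $\cW$ with
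\[
\langle H_B\bw,\bw\rangle=\frac1N\sum_{n\in B}|(G\bw)_n|^2 .
\]
Let $\nu_B(t)$ be the number of its eigenvalues that are at most $t$. We use the following form of the Kadison--Singer theorem \cite{KLS}: for any finite family of complex vectors $\bff_n$, there are signs $\sigma_n\in\{\pm1\}$ with
\begin{equation}\label{kls}
\Big\|\sum_n\sigma_n\bff_n\bff_n^*\Big\|\le4\Big\|\sum_n|\bff_n|^2\bff_n\bff_n^*\Big\|^{1/2}.
\end{equation}

\begin{prop}\label{prop:count}
Let $C\le L\le M^{1/300}$. There is a deterministic partition $\Omega=B_1\cup B_2$ such that, for each $B\in\{B_1,B_2\}$, with probability at least $1-N^{-cL}$,
\begin{equation}\label{count}
\nu_B(t)\le CNt^{16}\quad\mbox{for all }t\ge0 .
\end{equation}
\end{prop}
\begin{proof}
Identify $\cW$ with $\CC^{2K}$ through orthonormal bases of the $\cW_i$. Define $A_n$ by $A_n^*\bw=N^{-1/2}\bw_n$, and let $\bxi_n=(\bar g_{i,n})_{i\le I}$. In the notation of Proposition~\ref{prop:inverse}, $H_B=\sum_{n\in B}\bb_n\bb_n^*$ and $\sum_n\Sigma_n=\Id$. Lemma~\ref{lem:basic}(ii) gives $\trace\Sigma_n\le C/L$. Write $S_B=\sum_{n\in B}\Sigma_n$.

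The $i$th column of $A_n$ lies in $\cW_i$. Let $\bff_n$ be the sum of the columns. Then $|\bff_n|^2=\trace\Sigma_n$, $\bff_n\bff_n^*\preceq I\Sigma_n$, and the block-diagonal part of $\bff_n\bff_n^*$ is $\Sigma_n$. Taking block-diagonal parts in \eqref{kls}, we can split any set $B$ into two parts $B^\pm$ with
\[
\|2S_{B^\pm}-S_B\|\le C\sqrt{\|S_B\|/L}.
\]
Start from $\Omega$ and split repeatedly. The maximum $e_l$ of $\|2^lS_B-\Id\|$ over the cells at depth $l$ satisfies $e_0=0$ and $e_{l+1}\le e_l+C\sqrt{2^l(1+e_l)/L}$. Hence $e_l\le1/2$ as long as $2^l\le cL$.

Let $B_1,B_2$ be the cells at depth one, and let $B$ be either of them. For each power of two $r\le cL$, the set $B$ is a union of $r$ cells $J_1,\dots,J_r$ with $S_{J_l}\succeq\Id/(4r)$. If $c$ is small, Proposition~\ref{prop:inverse} applies to the matrices $S_{J_l}^{-1/2}A_n$, $n\in J_l$, and gives $\EE H_{J_l}^{-1}\preceq Cr\,\Id$.

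For $t>0$ put $\delta=4rt$ and $T_l=\delta(\delta\,\Id+H_{J_l})^{-1}$. These are independent contractions, with $\EE T_l^2\preceq\delta\,\EE H_{J_l}^{-1}\preceq Cr^2t\,\Id$. If $\bw$ is a unit eigenvector of $H_B$ with eigenvalue at most $t$, then
\[
\|\bw-T_1\cdots T_r\bw\|_2\le\sum_l\|\bw-T_l\bw\|_2\le\sum_l\sqrt{\langle H_{J_l}\bw,\bw\rangle/\delta}\le\sqrt{rt/\delta}=\frac12 .
\]
Thus $\nu_B(t)\le4\|T_1\cdots T_r\|_F^2$. Averaging over $T_1,\dots,T_r$ in turn gives
\begin{equation}\label{meancount}
\EE\nu_B(t)\le8K(Cr^2t)^r .
\end{equation}

Put $t_0=N^{-1/64}$. First choose $r$ comparable to $L$, small enough that $Cr^2\le L^2$ in \eqref{meancount}. Since $L^2t_0\le N^{-1/120}$, we get $\nu_B(t_0)=0$ except with probability $8KN^{-r/120}\le N^{-cL}$.

Next choose $r=16$, so that $\EE\nu_B(t)\le CNt^{16}$. By eigenvalue interlacing, changing one $\bxi_n$ changes $\nu_B(t)$ by at most one. For $t\ge t_0$, the bounded differences inequality gives
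\[
\PP\big(\nu_B(t)>\EE\nu_B(t)+Nt^{16}\big)\le e^{-2Nt^{32}}\le e^{-2\sqrt N}.
\]
Take a union bound over $t=2^lt_0\le2$. Monotonicity of $\nu_B$ and the bound $\nu_B\le N$ then give \eqref{count}. Since $L\le M^{1/300}$, the total failure probability is at most $N^{-cL}$.
\end{proof}

\subsection{Validation of the Optimality Conditions}
The next lemma says that a null vector which is close to a small fixed set has few large rows.

\begin{lemma}\label{lem:net}
Fix $B\subset\Omega$, a finite set $\cV$ of arrays, an integer $m\ge1$ and $\theta\in(0,1]$. With probability at least $1-|\cV|(C\theta)^{m/2}$ over the phases indexed by $B$, the following holds for all $\bz$, all $\bv\in\cV$ and all $s>0$. If $G\bz$ vanishes on $B$, and $|\bz_n-\bv_n|\le s$ for all but at most $m/2$ indices, then
\[
\#\{n\in B:\ |\bz_n|>2\sqrt I\,s/\theta\}\le2m .
\]
\end{lemma}
\begin{proof}
Assume $|B|\ge m$, since otherwise there is nothing to prove. For each $\bv\in\cV$, let $J\subset B$ index its $m$ largest rows in $B$. By \eqref{smallball}, the probability that $|(G\bv)_n|<\theta|\bv_n|$ for at least $m/2$ indices in $J$ is at most $(C\theta)^{m/2}$. Exclude these events for all $\bv$.

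Given $\bz$ as in the statement, some $n\in J$ then satisfies both $|(G\bv)_n|\ge\theta|\bv_n|$ and $|\bz_n-\bv_n|\le s$. Since $(G\bz)_n=0$, we get $|\bv_n|\le\sqrt I\,s/\theta$. The same bound holds for all rows of $\bv$ in $B\setminus J$. The triangle inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:dense}
Let $C\le L\le M^{1/300}$. With probability at least $1-N^{-cL}$, every $\bz\in\cK$ satisfies $\|\bz\|_{8/7}\le C/\sqrt N$.
\end{prop}
\begin{proof}
Let $\omega\ge1$ be a constant to be chosen last. No other constant will depend on it. Let $(B,B')$ be $(B_1,B_2)$ or $(B_2,B_1)$. Condition on the phases indexed by $B'$, and assume that \eqref{count} holds for $B'$. The $l$th smallest eigenvalue of $H_{B'}$ is then at least $c(l/N)^{1/16}$. The set
\[
\cS=\big\{\bz\in\cW+\cB:\ G\bz=0\mbox{ on }B',\ \ \|\bz\|_{8/7}\le\omega/\sqrt N\big\}
\]
does not depend on the phases indexed by $B$.

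\emph{Step 1: covering $\cS$.} We show that, for $1\le k\le N$, the set $\cS$ is covered by at most $e^{m_k}$ balls of $\|\cdot\|_2$-radius $r_k$, where
\begin{equation}\label{cover}
m_k=\lceil Ck\log(eN/k)\rceil,\qquad r_k=C\sqrt{\omega/N}\,(N/k)^{9/32}.
\end{equation}
By Lemma~\ref{lem:basic}(i) and (iv), we can divide $\cS$ into at most $(CN/k)^k$ classes such that the difference $\bd$ of any two members of a class has $\|\Pi^\perp\bd\|_8\le C/\sqrt k$. H\"older's inequality gives
\[
\|\Pi^\perp\bd\|_2^2=\langle\Pi^\perp\bd,\bd\rangle\le\|\Pi^\perp\bd\|_8\|\bd\|_{8/7}\le\rho^2,\qquad\rho=C\sqrt{\omega/N}\,(N/k)^{1/4}.
\]
On $B'$ we have $G\Pi\bd=-G\Pi^\perp\bd$, so $\langle H_{B'}\Pi\bd,\Pi\bd\rangle\le I\rho^2$. The coordinates $\alpha_l$ of $\Pi\bd$ in an orthonormal eigenbasis of $H_{B'}$ therefore satisfy
\[
\sum_l(l/k)^{1/16}|\alpha_l|^2\le r^2,\qquad r=C\rho\,(N/k)^{1/32}.
\]
The coordinates with $l>k$ have total norm at most $r$. The others lie in a complex ellipsoid with semi-axes $r(k/l)^{1/32}\ge r$. By comparison of volumes, this ellipsoid is covered by $9^k\prod_{l\le k}(k/l)^{1/16}\le e^{Ck}$ balls of radius $r$. Fixing one member of each class now proves \eqref{cover}.

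The same estimates with $k=1$ apply to $\bz\in\cS$ in place of $\bd$, since $\|\Pi^\perp\bz\|_8\le C$. They give
\begin{equation}\label{crude}
\|\bz\|_2\le C\sqrt{\omega/N}\,N^{9/32}.
\end{equation}

\emph{Step 2: the rows in $B$.} Let $k_0=\lceil N^{1/5}\rceil$, and let $k$ range over the numbers $2^lk_0\le N$. Apply Lemma~\ref{lem:net} to the centers of the cover \eqref{cover}, with $m=m_k$ and with a constant $\theta$ so small that $(C\theta)^{1/2}\le e^{-2}$. The total failure probability is at most $\sum_ke^{-m_k}\le2e^{-N^{1/5}}$.

If $\|\bz-\bv\|_2\le r_k$, at most $m_k/2$ rows of $\bz-\bv$ have norm above $s=r_k\sqrt{2N/m_k}$. Hence every $\bz\in\cS$ with $G\bz=0$ satisfies, for each such $k$,
\[
\#\big\{n\in B:\ |\bz_n|>C\sqrt{\omega/N}\,(N/k)^{25/32}\big\}\le2m_k .
\]
Order the rows of $\bz$ in $B$ by decreasing norm. The first $2m_{k_0}\le N^{1/4}$ rows form an array of $\|\cdot\|_{8/7}$-norm at most $(N^{-3/4})^{3/8}\|\bz\|_2$, by H\"older's inequality. This is at most $C\sqrt{\omega/N}$ by \eqref{crude}.

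Group the other rows by ranks in $(2m_k,2m_{2k}]$, where the group for the last $k$ takes all remaining ranks. Group $k$ has at most $Ck\log(eN/k)$ rows, so its $\|\cdot\|_{8/7}$-norm is at most
\[
C\sqrt{\omega/N}\,(k/N)^{7/8-25/32}\log(eN/k).
\]
The exponent equals $3/32$, so these bounds sum to at most $C\sqrt{\omega/N}$ over the dyadic values of $k$. The restriction of $\bz$ to $B$ thus has $\|\cdot\|_{8/7}$-norm at most $C\sqrt{\omega/N}$.

\emph{Step 3: removing the norm constraint.} Apply Step 2 to both orderings of $B_1,B_2$, and use Proposition~\ref{prop:count}. With probability at least $1-N^{-cL}$, all $\bz\in\cK$ satisfy
\[
\|\bz\|_{8/7}\le\omega/\sqrt N\quad\Longrightarrow\quad\|\bz\|_{8/7}\le C_1\sqrt{\omega}/\sqrt N,
\]
where $C_1\ge1$. Take $\omega=4C_1^2$. Then no element of $\cK$ has norm exactly $\omega/\sqrt N$. Since $\cK$ is convex and contains $0$, no element has a larger norm.
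\end{proof}

When $L$ is large, a direct covering argument gives the required probability.

\begin{prop}\label{prop:sparse}
Let $N\ge C$ and $\Lambda\ge N^{1/400}$. With probability at least $1-N^{-c\Lambda}$, every $\bz\in\cB$ with $G\bz=0$ satisfies $\|\bz\|_2^2\le\Lambda/N$.
\end{prop}
\begin{proof}
Put $t_l=2^{1-l}$ and $m_l=\lceil\Lambda4^l/(200l^2)\rceil$. It suffices to show that, for every $l\ge1$, at most $2m_l$ rows of $\bz$ have norm above $t_l$. Indeed, $\|\bz\|_\infty\le t_0$, so this gives $\sum_n|\bz_n|^2\le\sum_{l\ge1}2m_lt_{l-1}^2\le\Lambda$.

The claim is trivial if $2m_l\ge N$, so we may assume $l\le C\log N$. Let $\theta=\Lambda^{-1/4}$ and $s=\theta t_l/(2\sqrt I)$. For $q=\log N$ we have $\|\cdot\|_\infty\le e\|\cdot\|_q$. Lemma~\ref{lem:basic}(iv), with $k=\lceil Cs^{-2}\log N\rceil$, covers $\cB$ by $\|\cdot\|_\infty$-balls of radius $s$. Their set of centers $\cV$ satisfies
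\[
\log|\cV|\le C4^l\sqrt\Lambda\,\log^2N\le m_l
\]
for large $N$. Lemma~\ref{lem:net} with $B=\Omega$ proves the claim for this $l$, except with probability $e^{m_l}(C\theta)^{m_l/2}\le N^{-cm_l}$. Since $m_l\ge\Lambda/50$, a union bound over $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $L>M^{1/300}$. Let $\bz\in\cK$ have $\|\bz\|_2>c_0/\sqrt{2K}$. By Lemma~\ref{lem:basic}(i) and (ii),
\[
\bz=\Pi\bz+\Pi^\perp\bz\in C_2\sqrt K\,\|\bz\|_2\,\cB .
\]
After rescaling, we obtain a null vector in $\cB$ with squared norm $1/(C_2^2K)$. Proposition~\ref{prop:sparse}, with $\Lambda=L/C_2^2$, excludes all such vectors with probability at least $1-N^{-cL}$. On that event $\|\bz\|_2\le c_0/\sqrt{2K}$ throughout $\cK$. As $\|\bu\|_2\le\sqrt{2K}$, Proposition~\ref{prop:opt} applies.

Now suppose that $L\le M^{1/300}$. On the event of Proposition~\ref{prop:dense}, H\"older's inequality and Proposition~\ref{prop:opt} give exact recovery whenever
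\begin{equation}\label{flat}
\|\bu\|_8\le c_1\sqrt N
\end{equation}
for a suitable constant $c_1>0$. It remains to verify \eqref{flat}.

The array $\bu=\bu(\bv)$ is a linear function of the sign vector $\bv\in\CC^K$. For every $\bv\in\CC^K$, (F1) and Lemma~\ref{lem:basic}(ii) give
\[
\|\bu(\bv)\|_2\le\sqrt2\,|\bv|,\qquad\|\bu(\bv)\|_\infty\le C\sqrt K\,|\bv| .
\]
Each entry of $\bu$ is thus a linear form in the signs whose coefficient vector has Euclidean norm at most $C\sqrt K$. Hoeffding's inequality yields $\EE\|\bu\|_8\le C\sqrt K$, which is at most $c_1\sqrt N/2$ for large $L$. Moreover,
\[
\|\bu(\bv)\|_8\le\|\bu(\bv)\|_\infty^{3/4}\|\bu(\bv)\|_2^{1/4}\le CK^{3/8}|\bv| .
\]
Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that a convex $1$-Lipschitz function of independent variables in the unit disc deviates from its mean by more than $t$ with probability at most $Ce^{-ct^2}$. Hence \eqref{flat} fails with probability at most $C\exp(-cN/K^{3/4})\le C\exp(-cN^{1/4})$. Since $L\le M^{1/300}$, the total failure probability is at most $M^{-cL}$.
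\end{proof}

\section{Optimality of the Guarantee}\label{sec:lower}
Equispaced sources can be perturbed so that only one residue class of frequencies changes. Recovery fails if two point spread functions nearly cancel on that class.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By (F2) and duality, $\|\bx_i^\star\|_\cA$ equals the sum of the moduli of the amplitudes in channel $i$. For $i=1,2$, let $v_{il}$ be the sign of the amplitude at $l/k$, and put $\hat v_i(r)=\sum_{l=0}^{k-1}v_{il}e^{-j2\pi rl/k}$. By Parseval's identity, some $r$ has $|\hat v_1(r)|\ge\sqrt k$. Choose unimodular $\zeta_1,\zeta_2$ with $\zeta_i\overline{\hat v_i(r)}=-|\hat v_i(r)|$.

For small $s>0$, add $s\zeta_ie^{j2\pi rl/k}/k$ to the amplitude at $l/k$ in channel $i$, for $i=1,2$ and all $l$. The sum of the moduli of the amplitudes changes by
\[
-\frac sk\big(|\hat v_1(r)|+|\hat v_2(r)|\big)+O(s^2)\le-\frac{s}{\sqrt k}+O(s^2).
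\]
Let $J=\{n\in\Omega:n\equiv r \bmod k\}$, so that $1\le|J|\le5M/k$. The observation changes by $s\be$, where $e_n=g_{1,n}\zeta_1+g_{2,n}\zeta_2$ for $n\in J$ and $e_n=0$ otherwise.

Restore feasibility by subtracting $s\,\bar\bg_1\odot\be$ from the first signal. The $n$th standard basis vector equals $N^{-1}\sum_{l=0}^{N-1}e^{j2\pi nl/N}\bc(l/N)$, so it has atomic norm at most one. The correction therefore costs at most $s\sum_n|e_n|$.

If $|e_n|<1/(5M)$ for all $n\in J$, then $\sum_n|e_n|<1/k\le1/\sqrt k$, and the objective strictly decreases for small $s$. These $|J|$ events are independent, and each has probability at least $1/(5\pi M)\ge1/(16M)$. The theorem follows.
\end{proof}

\begin{remark}\label{rem:ill}
Let $k\to\infty$ in this example with $M/k$ fixed. There are $k$ disjoint residue classes of bounded size. With probability tending to one, $g_{2,n}/g_{1,n}=-1+o(1)$ throughout one of them. The corresponding perturbation with $\zeta_1=\zeta_2=1$ shows that the smallest eigenvalue of $H_\Omega$ tends to zero in probability. Theorem~\ref{thm:main} thus gives exact recovery in a range where the interpolation system is not uniformly well-conditioned.
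\end{remark}

\section{Conclusions}\label{sec:conc}
Under the assumptions of Li and Chi, convex demixing needs a bandwidth only proportional to the number of sources, and its worst-case failure probability over separated locations is $M^{-\Theta(M/K)}$. The same holds for any fixed number of channels. We have not optimized the constants or their dependence on the number of channels. At linear bandwidth our proof covers deterministic signs only under the flatness condition \eqref{flat}, and we leave open whether $M\ge CK$ suffices for every fixed sign pattern.

\end{document}
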